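\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\Norm}[1]{\lVert #1\rVert^2}

\title[GW/$\DT_4$ on local weighted projective planes]{The GW/$\mathbf{DT}_4$ correspondence\\ on local weighted projective planes}
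\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For coprime $a,b$, the total space of $\OO(-1)\oplus\OO(-a-b)$ over $\PP(1,a,b)$ is a Calabi--Yau 4-orbifold with terminal singularities. We compute its primary $\DT_4$ invariants of one dimensional stable sheaves for every integral degree and every Euler characteristic prime to the degree. They equal the genus zero Gopakumar--Vafa type invariants defined from orbifold Gromov--Witten theory. This proves the Cao--Maulik--Toda correspondence for an infinite family of orbifolds which have no crepant resolution.
\end{abstract}
\maketitle

\subsection{Background}
Let $X$ be a smooth Calabi--Yau 4-fold and $\gamma\in H^4(X,\ZZ)$. Klemm and Pandharipande \cite{KP} defined genus zero \textit{Gopakumar--Vafa type} invariants by
\begin{equation}\label{eq:KP}
\GW_{0,\beta}(\gamma)=\sum_{k\mid\beta}\frac1{k^2}\,n_{0,\beta/k}(\gamma),
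\end{equation}
and predicted that they are integers. Cao, Maulik and Toda \cite{CMT} conjectured that these numbers count sheaves:
\begin{equation}\label{eq:CMT}
n_{0,\beta}(\gamma)=\langle\tau_0(\gamma)\rangle^{\DT_4}_\beta .
\end{equation}
The right hand side is an integral over the moduli space of one dimensional stable sheaves of class $\beta$ and Euler characteristic one, for a suitable orientation. For canonical bundles of Fano 3-folds, an orientation was specified in \cite{Cao1}. Cao \cite{Cao2} has proved \eqref{eq:CMT} in all degrees for $\OO(-1)\oplus\OO(-2)$ over $\PP^2$.

Both sides of \eqref{eq:CMT} make sense for Calabi--Yau \textit{orbifolds}, and one may ask whether they still agree. In dimension three, Gorenstein quotient singularities have crepant resolutions, which give smooth models for orbifold curve counting. In dimension four this fails. The singularities
\begin{equation}\label{eq:sing}
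\tfrac1a(1,-1,b,-b),\qquad \gcd(a,b)=1,\quad a>1,
\end{equation}
are terminal, and they exhaust the isolated Gorenstein terminal cyclic quotients in dimension four \cite{MS}. An orbifold containing one of them has no crepant resolution to which \eqref{eq:CMT} could be applied.

We study the question for
\begin{equation}\label{eq:X}
\pi\colon X=\operatorname{Tot}_S\bigl(\OO(-1)\oplus\OO(-a-b)\bigr)\longrightarrow S=\PP(1,a,b),\qquad\gcd(a,b)=1,
\end{equation}
where $S$ is regarded as a smooth stack. Every singularity \eqref{eq:sing} occurs in this family. For $\PP(1,1,b)$, Bousseau, Brini and van Garrel \cite{BBvG} computed the Gromov--Witten side and proved its integrality by comparison with invariants of loop quivers. As far as we know, the sheaf side has been computed only for $a=b=1$.

\subsection{Main result}
Let $\gamma$ be the pullback of the class of an ordinary point of $S$, and measure degrees by $\OO(1)$. We write $\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}$ for the invariant of degree $d$ and Euler characteristic $n$, defined in \S\ref{sec:DT}.

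\begin{theorem}(Theorems \ref{thm:DT}, \ref{thm:GW})
Let $d\geqslant1$ and $n$ be coprime integers. With the orientation rule of \cite{Cao1},
$$
\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}=n_{0,d}(\gamma)=\frac1{(a+b)d^2}\sum_{k\mid d}\mu(k)(-1)^{(a+b+1)d/k}\binom{(a+b)d/k}{ad/k},
$$
where $\mu$ is the M\"obius function.
\end{theorem}

Thus \eqref{eq:CMT} holds on \eqref{eq:X} without any correction from the orbifold points, and the sheaf count is independent of $n$. The case $a=b=n=1$ is the theorem of \cite{Cao2}. In degree one the invariant is, up to sign, the rational Catalan number $\frac1{a+b}\binom{a+b}a$. For $\PP(1,2,3)$ the first three values are $2,10,111$.

\subsection{Outline of the proof}
On a stack, slope stability depends on auxiliary weights. The symmetric choice behaves well under twisting, but it admits strictly semistable sheaves even when $\gcd(d,n)=1$. We perturb it (Lemma \ref{lem:generic}) and obtain a smooth projective moduli space whose virtual class is an Euler class.

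We evaluate this class by torus localization. For $\PP^2$, Cao \cite[\S2]{Cao2} proved a quadratic identity which eliminates most fixed components, and he described the others as chains of line bundles on a line. In \S\S\ref{sec:vanishing}--\ref{sec:contribution} we extend these arguments to $S$. The identity persists provided that the local characters are taken on finite covers of the torus (Lemma \ref{lem:norm}).

The stable chains depend on $n$ and on the perturbation. To count them we close each chain into a cycle and show that exactly one rotation is stable (Proposition \ref{prop:cycle}). The cycles are counted with roots of unity. This replaces the enumeration of break divisors \cite{KRT} used in \cite{Cao2}. The Gromov--Witten side follows from the mirror theorem for toric stacks \cite{CCIT}.

\subsection{Related geometry}
We treat only the family \eqref{eq:X}, and do not prove \eqref{eq:CMT} for general terminal orbifolds. Two restrictions are needed in any general statement. The integrality of \eqref{eq:KP} fails for insertions from twisted sectors, and it fails for the non-terminal orbifold $\OO(-2)^{\oplus2}$ over $\PP(2,1,1)$. See Remarks \ref{rem:twisted} and \ref{rem:nonterminal}.

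\section{GW/GV/$\DT_4$ correspondences on orbifolds}

Let $x_0,x_1,x_2$ be the coordinates of $S$, of weights $1,a,b$. Put $L_i=\{x_i=0\}$, and let $p_i$ be the point at which only $x_i$ is nonzero. The points $p_1,p_2$ have stabilizers of orders $a,b$, and all other stabilizers in $X$ are trivial. Since $K_S=\OO(-1-a-b)$, the stack $X$ is Calabi--Yau. A divisor in $|\OO(k)|$ has degree $k/(ab)$.

\subsection{GW/GV correspondence}
For an integer $d\geqslant1$, let $\overline M_{0,1}(X,d)$ be the moduli stack of genus zero twisted stable maps of degree $d$ with one untwisted marking \cite{AGV}. These maps factor through $S$, so the stack is proper. Set
$$
\GW_{0,d}(\gamma)=\int_{[\overline M_{0,1}(X,d)]^{\vir}}\mathrm{ev}^*\gamma .
$$
We define $n_{0,d}(\gamma)$ by \eqref{eq:KP}, with the sum taken over the divisors of the integer $d$. Equivalently,
\begin{equation}\label{eq:GV}
n_{0,d}(\gamma)=\sum_{k\mid d}\frac{\mu(k)}{k^2}\,\GW_{0,d/k}(\gamma).
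\end{equation}

\subsection{GV/$\mathbf{DT_4}$ correspondence}\label{sec:DT}
For a one dimensional sheaf $F$ on $X$ with proper support, put $F(j)=F\otimes\pi^*\OO(j)$ and $\chi_j(F)=\chi(F(j))$. Let $\deg F\in\frac1{ab}\ZZ$ be the degree of its cycle. Cutting by a general member of the base point free system $|\OO(ab)|$ gives
\begin{equation}\label{eq:period}
\chi_{j+ab}(F)=\chi_j(F)+ab\deg F .
\end{equation}
We say that $F$ has \textit{type} $(d,n)$ if
$$
\chi_j(F)=n+jd\quad\text{for all }j\in\ZZ .
$$
These are the numerical classes of sheaves whose support avoids the orbifold points. A sheaf of type $(d,n)$ may still pass through those points.

Given positive rational numbers $w=(w_0,\dots,w_{ab-1})$ with sum one, define the slope
$$
\slope_w(F)=\frac1{\deg F}\sum_{j=0}^{ab-1}w_j\chi_j(F).
$$
A pure sheaf $F$ is $w$-semistable if $\slope_w(F')\leqslant\slope_w(F)$ for all nonzero $F'\subset F$ of smaller degree. It is $w$-stable if these inequalities are strict. Let $\bar w$ have all entries equal to $1/(ab)$. By \eqref{eq:period},
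\begin{equation}\label{eq:twist}
\slope_{\bar w}(F(1))=\slope_{\bar w}(F)+1 .
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\gcd(d,n)=1$. If $w$ is general and sufficiently close to $\bar w$, then every $w$-semistable sheaf of type $(d,n)$ is $w$-stable and $\bar w$-semistable.
\end{lemma}
\begin{proof}
Let $F$ be pure of type $(d,n)$, and let $F'\subset F$ have $0<\deg F'<d$. The numbers
$$
\delta_j=\frac{\chi_j(F')}{\deg F'}-\frac{\chi_j(F)}d
$$
have period $ab$ in $j$, and their denominators are bounded in terms of $abd$.

For $m\geqslant ab$, the system $|\OO(m)|$ contains $x_0^m$ and a monomial in $x_1,x_2$, so its base locus is finite. A general section is therefore a nonzerodivisor on $F'$, whence $\chi_i(F')\leqslant\chi_{i+m}(F')$. For $0\leqslant i,j<ab$ this gives
$$
\chi_i(F')\leqslant\chi_{j+2ab}(F')=\chi_j(F')+2ab\deg F'.
$$
Hence $|\delta_i-\delta_j|\leqslant3ab$. As $w$ and $\bar w$ both have sum one, $w\cdot\delta$ tends to $\bar w\cdot\delta$ uniformly in $F,F'$ when $w\to\bar w$. The nonzero values of $\bar w\cdot\delta$ are bounded away from zero. So for $w$ near $\bar w$, the two numbers have the same sign whenever $\bar w\cdot\delta\ne0$. In particular $w$-semistability implies $\bar w$-semistability.

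Only finitely many vectors $\delta$ satisfy $\bar w\cdot\delta=0$. Thus for general $w$ near $\bar w$, the equality $w\cdot\delta=0$ forces $\delta=0$. In that case $\frac{\deg F'}d\,n$ and $\frac{\deg F'}d\,(n+d)$ are both integers. This is impossible, since $\gcd(n,n+d)=1$ and $0<\deg F'<d$.
\end{proof}

Fix coprime $d,n$ and such a $w$. Let $M=M_{d,n}$ be the moduli space of $w$-stable sheaves of type $(d,n)$ on $X$. By Lemma \ref{lem:generic} and \eqref{eq:twist}, every $F\in M$ satisfies
\begin{equation}\label{eq:hom}
\Hom(F,F(-k))=0\qquad(k>0).
\end{equation}
The two fibre coordinates of $X$ are sections of $\pi^*\OO(-1)$ and $\pi^*\OO(-a-b)$. They annihilate $F$ by \eqref{eq:hom}, and by base change they annihilate flat families too. Thus $M$ is also the moduli space of $w$-stable sheaves of type $(d,n)$ on $S$.

Semistable sheaves with fixed modified Hilbert polynomial on a projective Deligne--Mumford stack have a projective moduli space \cite{Nir}. Our stability is the one given by the generating sheaf $\bigoplus_j\OO(-j)^{\oplus Nw_j}$, where $N$ clears denominators. Since each $\chi_j$ is locally constant and there are no strictly semistable sheaves, $M$ is projective. A universal sheaf $\mathbb F$ exists because $\chi_0$ and $\chi_1$ are coprime.

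Serre duality and \eqref{eq:hom} give $\Ext^2_S(F,F)=\Ext^2_S(F,F(-1))=0$. Hence $M$ is smooth and carries a vector bundle $V$ with fibres
$$
V|_F=\Ext^1_S(F,F(-1)).
$$
Line bundles generate $K_0(S)$, so Euler pairings depend only on the functions $\chi_j$. We may compute them using a line bundle on a general curve in $|\OO(abd)|$. This yields
$$
\dim M=abd^2+1,\qquad\rk V=abd^2 .
$$
The Koszul resolution of the zero section identifies the obstruction space on $X$ as
$$
\Ext^2_X(F,F)=\Ext^1_S(F,F(-1))\oplus\Ext^1_S(F,F(-a-b))=V|_F\oplus V|_F^\vee ,
$$
with both summands isotropic for the Serre pairing. For a smooth moduli space, the $\DT_4$ virtual class \cite{CL,BJ,OT} is the half Euler class of the obstruction bundle, which here is $\pm e(V)$. We use the same definition on the orbifold $X$.

To fix the sign, write $X=\operatorname{Tot}(K_Y)$ with $Y=\operatorname{Tot}_S\OO(-1)$. The rule of \cite[Eqn.~(0.1)]{Cao1} prescribes $(-1)^{c_1(Y)\cdot\beta-1}$, so we set
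\begin{equation}\label{eq:vir}
[M]^{\vir}=(-1)^{(a+b)d-1}\,e(V)\cap[M].
\end{equation}
The insertion $\tau_0(\gamma)=\pi_{M*}(\gamma\cdot\operatorname{ch}_3\mathbb F)$, formed on $M\times X$, is the class of sheaves whose cycle meets a general point of $S$. It equals the pullback $h$ of the hyperplane class under the cycle map $M\to|\OO(abd)|$. Therefore
\begin{equation}\label{eq:DT}
\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}:=\int_{[M]^{\vir}}\tau_0(\gamma)=(-1)^{(a+b)d-1}\int_Mh\cdot e(V).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:DT}
For coprime $d\geqslant1$ and $n$, and any $w$ as in Lemma \ref{lem:generic},
$$
\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}=\frac1{(a+b)d^2}\sum_{k\mid d}\mu(k)(-1)^{(a+b+1)d/k}\binom{(a+b)d/k}{ad/k}.
$$
\end{theorem}

\begin{theorem}\label{thm:GW}
Under the same assumptions, $n_{0,d}(\gamma)=\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}$. Moreover $(-1)^{(a+b+1)d}\,n_{0,d}(\gamma)$ is a nonnegative integer for every $d\geqslant1$.
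\end{theorem}

\section{Proof of Theorem \ref{thm:DT}}

\subsection{Vanishing on torus fixed components}\label{sec:vanishing}
Let $\widetilde T=(\CC^*)^3$ act on $\CC^3$ so that $x_i$ has character $t_i$. The quotient $T=\widetilde T/\CC^*$ by the subgroup of weights $(1,a,b)$ acts on $S$ and on $M$. A $T$-equivariant sheaf on $S$ is a $\widetilde T$-equivariant sheaf on $\CC^3\setminus\{0\}$. The representation ring $R(T)$ is spanned by the Laurent monomials in the $t_i$ of weighted degree zero. We put
$$
\nu=t_1^b/t_2^a\in R(T),\qquad s=c_1^T(\nu).
$$
We linearize $\OO(-1)$ as the ideal sheaf of $L_0$, which makes $V$ equivariant. We choose the lift $h_T$ of $h$ which vanishes over the cycle $\{x_2^{ad}=0\}$. Over $\{x_1^{bd}=0\}$ it then equals $-ds$. The localization formula reads
\begin{equation}\label{eq:loc}
\int_Mh\cdot e(V)=\sum_{B}\int_B\frac{h_T\,e_T(V)}{e_T(N_{B/M})},
\end{equation}
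where $B$ runs over the connected components of $M^T$.

A sheaf $F\in M^T$ is simple, so it has an equivariant structure, unique up to a character. Its restriction to the slice $\{x_2=1\}$ is a $\ZZ^2$-graded $\CC[x_0,x_1]$-module. Write its Hilbert series as
$$
\frac{P_2}{(1-t_0)(1-t_1)},\qquad P_2\in\ZZ[t_0^{\pm1},t_1^{\pm1}].
$$
Thus $P_2$ is the character of the derived fibre of $F$ at $p_2$. It is a character of the torus $\{t_2=1\}$, which covers $T$ with degree $b$. Setting $t_2=1$ identifies $R(T)$ with the span of the $t_0^it_1^j$ such that $b\mid i+aj$. Let $[\,\cdot\,]_2$ be the projection which discards all other monomials. It is $R(T)$-linear, commutes with dualization, and extends to rational functions.

Define $P_1\in\ZZ[t_0^{\pm1},t_2^{\pm1}]$ and $[\,\cdot\,]_1$ likewise from the slice $\{x_1=1\}$. For a Laurent polynomial $P$, let $\Norm P$ be the sum of the squares of its coefficients. For $\PP^2$ the next lemma is \cite[Lem.~2.1]{Cao2}.

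\begin{lemma}\label{lem:norm}
If $F$ lies in the component $B\subset M^T$, then
$$
\rk(V|_B)^T-\dim B=\tfrac12\bigl(\Norm{P_1}+\Norm{P_2}\bigr)-1 .
$$
\end{lemma}
\begin{proof}
Let $G$ be the derived restriction of $F$ to $L_0$. The ideal sequence of $L_0$ and adjunction give
\begin{equation}\label{eq:Q}
Q:=1-[T_FM]+[V|_F]=\chi_T(F,F)-\chi_T(F,F(-1))=\chi_T(L_0,G^\vee\otimes G).
\end{equation}
Consider an equivariant line bundle on $L_0$ whose fibres at $p_1,p_2$ have characters $\ell_1,\ell_2$. Its sections over $\{x_2\neq0\}$ have character $[\ell_2/(1-t_1)]_2$, expanded in powers of $\nu$. Its sections over $\{x_1\ne0\}$ have character $[\ell_1/(1-t_2)]_1$, expanded in powers of $\nu^{-1}$. The overlap contributes the corresponding two-sided geometric series. By the \v Cech complex, the Euler characteristic is the sum of the two rational functions. Line bundles generate the equivariant $K$-group of $L_0$, so
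\begin{equation}\label{eq:Qloc}
Q=\left[\frac{P_2^\vee P_2}{1-t_1}\right]_2+\left[\frac{P_1^\vee P_1}{1-t_2}\right]_1 .
\end{equation}
Adding the dual equation and using $\frac1{1-t}+\frac1{1-t^{-1}}=1$, we obtain
$$
Q+Q^\vee=[P_2^\vee P_2]_2+[P_1^\vee P_1]_1 .
$$
The projections preserve constant terms, and the constant term of $P_i^\vee P_i$ is $\Norm{P_i}$. The constant term of $Q$ is $1-\dim B+\rk(V|_B)^T$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
The term of $B$ in \eqref{eq:loc} is zero unless its sheaves satisfy
\begin{equation}\label{eq:survive}
P_1=0,\qquad\Norm{P_2}=2 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\Norm{P_1}+\Norm{P_2}>2$. By Lemma \ref{lem:norm}, the rank of $(V|_B)^T$ exceeds $\dim B$. Its Euler class is then zero, and it is a factor of $e_T(V|_B)$.

We have $P_i=0$ exactly when $F$ vanishes on $\{x_i\neq0\}$, that is, when its support is $L_i$. If $P_2=0$, then $h_T|_B=0$ by our choice of lift. Otherwise $P_2$ is a nonzero Laurent polynomial whose coefficients add up to $\rk F=0$. So $\Norm{P_2}\geqslant2$, and only the case \eqref{eq:survive} remains.
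\end{proof}

\subsection{The surviving fixed sheaves}
Put $r=bd$. The line $L_1$ is $\PP(1,b)$ and has degree $1/b$. The complement $S\setminus\{p_1\}$ is the total space of $\OO_{L_1}(a)$, with fibre coordinate $x_1$. By pushing forward, a pure sheaf with cycle $rL_1$ is the same as a vector bundle $E$ of rank $r$ on $L_1$ with a nilpotent map $x_1\colon E(-a)\to E$.

Let $e=(e_0,\dots,e_{r-1})\in\ZZ^r$ satisfy
\begin{equation}\label{eq:m}
m_i:=\frac{e_{i+1}-e_i+a}b\in\ZZ_{\geqslant0}
\end{equation}
for $0\leqslant i<r-1$. Define the sheaf $F_e$ by
$$
E=\bigoplus_{i=0}^{r-1}E_i,\qquad E_i=\OO_{L_1}(e_i),\qquad x_1=x_2^{m_i}\colon E_i(-a)\to E_{i+1},
$$
with $x_1=0$ on $E_{r-1}$. The $E_i$ are the graded pieces of the filtration by kernels of powers of $x_1$, so $F_e$ determines $e$.

\begin{lemma}\label{lem:chain}
Each $F_e$ is $T$-equivariant and satisfies \eqref{eq:survive}. Conversely, every $F\in M^T$ satisfying \eqref{eq:survive} is isomorphic to some $F_e$.
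\end{lemma}
\begin{proof}
For a pure equivariant sheaf supported on $L_1$, we have $P_2=(1-t_1)W$, where $W$ is the character of the fibre of $E$ at $p_2$. The maps defining $F_e$ are monomials which are invertible at $p_2$. So the $E_i$ can be linearized successively, and then
\begin{equation}\label{eq:W}
W=\rho\,(1+t_1+\dots+t_1^{r-1}),\qquad P_2=\rho\,(1-t_1^r)
\end{equation}
for a monomial $\rho$. This proves the first claim.

Now let $F\in M^T$ satisfy \eqref{eq:survive}. Its cycle is $rL_1$, and $P_2$ is a difference of two monomials. The quotient $W=P_2/(1-t_1)$ has nonnegative coefficients with sum $r$, which forces \eqref{eq:W}. The subgroup of $\widetilde T$ which scales only $x_1$ acts trivially on $L_1$. By \eqref{eq:W} it splits $E$ into line bundles $E_i=\OO_{L_1}(e_i)$ of consecutive weights, and $x_1$ maps $E_i(-a)$ to $E_{i+1}$.

Each of these $r-1$ maps is nonzero, since $F$ is indecomposable. By equivariance it is a scalar multiple of a monomial in $x_0,x_2$ of degree $e_{i+1}-e_i+a$. All the fibres $E_i|_{p_2}$ have the same $t_0$-weight, so $x_0$ does not occur. Rescaling the $E_i$ gives $F\cong F_e$.
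\end{proof}

\begin{lemma}\label{lem:type}
The sheaf $F_e$ has type $(d,n)$ if and only if
\begin{equation}\label{eq:sum}
\sum_{i=0}^{r-1}e_i=bn-\frac{db(b+1)}2 .
\end{equation}
For any weights $w$, put $y_i=\slope_w(E_i)-\slope_w(F_e)$. Then $\sum_iy_i=0$, and $F_e$ is $w$-semistable if and only if
\begin{equation}\label{eq:stable}
y_0+\dots+y_{j-1}\geqslant0\qquad(0<j<r).
\end{equation}
It is $w$-stable if and only if all these inequalities are strict.
\end{lemma}
\begin{proof}
We have $\chi(\OO_{L_1}(k))=\lfloor k/b\rfloor+1$ for all $k\in\ZZ$. By \eqref{eq:m}, $e_i\equiv e_0-ia\pmod b$. As $a$ is prime to $b$, each residue modulo $b$ occurs exactly $d$ times among the $e_i$. Hence
$$
\chi_j(F_e)=\frac1b\left(\sum_i(e_i+j)-d\binom b2\right)+r=\frac1b\sum_ie_i+\frac{d(b+1)}2+jd,
$$
which gives \eqref{eq:sum}.

At the generic point of $L_1$, the operator $x_1$ is a single Jordan block. The saturated subsheaves of $F_e$ therefore correspond to the subbundles $E_j\oplus\dots\oplus E_{r-1}$. All the $E_i$ have the same cycle $L_1$, so the slope of such a subsheaf is the average of the slopes of its pieces. The remaining assertions follow.
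\end{proof}

For the weights $w$ fixed in \S\ref{sec:DT}, define
\begin{align*}
\cC&=\{e\in\ZZ^{\ZZ/r\ZZ}\mid\text{\eqref{eq:m} holds for every }i\in\ZZ/r\ZZ,\text{ and \eqref{eq:sum} holds}\},\\
\cA&=\{e\in\cC\mid F_e\text{ is $w$-stable}\}.
\end{align*}
For $e\in\cC$ we have $\sum_im_i=ad$, and the $m_i$ determine $e$ by \eqref{eq:sum}. So both sets are finite.

\begin{proposition}\label{prop:points}
The components of $M^T$ satisfying \eqref{eq:survive} are the reduced points $F_e$ with $e\in\cA$. At these points neither $T_{F_e}M$ nor $V|_{F_e}$ has a zero weight.
\end{proposition}
\begin{proof}
Suppose that $F_e\in M$. We must check \eqref{eq:m} for $i=r-1$, with $e_r=e_0$. The sheaf $F_e$ is $\bar w$-semistable, with quotient $E_0$ and subsheaf $E_{r-1}$. By \eqref{eq:twist} this gives $e_0\geqslant e_{r-1}$. Also $e_{r-1}\equiv e_0-(r-1)a\equiv e_0+a\pmod b$. So $m_{r-1}$ is a nonnegative integer, and $e\in\cC$.

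By Lemmas \ref{lem:chain} and \ref{lem:type}, the fixed sheaves satisfying \eqref{eq:survive} are now exactly the $F_e$ with $e\in\cA$. The cycle is constant on each fixed component, and so is $\Norm{P_1}+\Norm{P_2}$ by Lemma \ref{lem:norm}. This finite set is therefore a union of components of the smooth scheme $M^T$. Lemma \ref{lem:norm} then gives $(V|_{F_e})^T=0$.
\end{proof}

\subsection{Contribution of a surviving point}\label{sec:contribution}

\begin{proposition}\label{prop:contribution}
We have $\langle\tau_0(\gamma)\rangle^{\DT_4}_{d,n}=(-1)^{(a+b+1)d}\,|\cA|$.
\end{proposition}
\begin{proof}
Let $e\in\cA$. The projection $[\,\cdot\,]_2$ retains $t_1^j$ exactly when $b\mid j$, and it sends $t_1^b$ to $\nu$. By \eqref{eq:Qloc} and \eqref{eq:W},
$$
Q=\left[\sum_{j=0}^{r-1}t_1^j-\sum_{j=1}^{r}t_1^{-j}\right]_2=\sum_{j=0}^{d-1}\nu^j-\sum_{j=1}^d\nu^{-j}.
$$
Since $[T_{F_e}M]-[V|_{F_e}]=1-Q$ by \eqref{eq:Q}, we get
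$$
\frac{e_T(T_{F_e}M)}{e_T(V|_{F_e})}=\frac{d!\,(-s)^d}{(d-1)!\,s^{d-1}}=(-1)^d\,ds .
$$
As $h_T=-ds$ at $F_e$, this point contributes $(-1)^{d+1}$ to \eqref{eq:loc}. The claim follows from Propositions \ref{prop:vanishing} and \ref{prop:points}, together with the sign in \eqref{eq:DT}.
\end{proof}

\subsection{Computation of $|\cA|$}
The group $\ZZ/r\ZZ$ acts on $\cC$ by rotating the indices. The following is a form of the cycle lemma \cite{DM,Spi}.

\begin{proposition}\label{prop:cycle}
The action map $\ZZ/r\ZZ\times\cA\to\cC$ is a bijection.
\end{proposition}
\begin{proof}
Let $e\in\cC$ and put $Y_j=y_0+\dots+y_{j-1}$. This is periodic in $j$, because $\sum_iy_i=0$. The rotation of $e$ which starts at $e_k$ has partial sums $Y_{k+j}-Y_k$. By Lemma \ref{lem:type}, it is semistable exactly when $Y$ attains its minimum at $k$. It is stable exactly when $k$ is the only such index in $\ZZ/r\ZZ$.

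A minimum exists, so some rotation is semistable. It has type $(d,n)$, so it is stable by Lemma \ref{lem:generic}. Hence the minimum is attained at exactly one index, and exactly one rotation lies in $\cA$.
\end{proof}

We count $\cC$ by the classical method of averaging over roots of unity. Related M\"obius sums are treated in \cite{BCM}.

\begin{proposition}\label{prop:count}
We have
$$
|\cC|=\frac b{(a+b)d}\sum_{k\mid d}\mu(k)(-1)^{(a+b+1)(d+d/k)}\binom{(a+b)d/k}{ad/k}.
$$
\end{proposition}
\begin{proof}
Let $m\in\ZZ_{\geqslant0}^r$ have sum $ad$. The solutions of \eqref{eq:m} are $e_i=e_0-ia+b(m_0+\dots+m_{i-1})$ with $e_0\in\ZZ$. For them,
$$
\sum_ie_i=re_0-a\binom r2+b\,\sigma(m),\qquad\sigma(m):=\sum_{i=0}^{r-1}(r-1-i)\,m_i .
$$
After division by $b$, condition \eqref{eq:sum} becomes
$$
de_0+\sigma(m)=n+c,\qquad c:=\tfrac12\,d\,(abd-a-b-1).
$$
The number $c$ is an integer. This is clear for even $d$. For odd $d$, the factor in brackets has the parity of $(a+1)(b+1)$, which is even as $a,b$ are coprime. Thus $|\cC|$ is the number of $m$ with $\sigma(m)\equiv n+c\pmod d$, and
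$$
|\cC|=\frac1d\sum_{\zeta^d=1}\zeta^{-n-c}\,[z^{ad}]\prod_{i=0}^{r-1}\frac1{1-z\zeta^i},
$$
where $[z^{ad}]$ extracts the coefficient of $z^{ad}$.

Let $\zeta$ have order $k\mid d$. The product equals $(1-z^k)^{-bd/k}$, and the required coefficient is
$$
\binom{(a+b)d/k-1}{ad/k}=\frac b{a+b}\binom{(a+b)d/k}{ad/k}.
$$
If $d$ is odd, then $d\mid c$ and $\zeta^c=1$. If $d$ is even, then $\zeta^{d/2}=(-1)^{d/k}$. In both cases
$$
\zeta^{-c}=(-1)^{(a+b+1)(d+d/k)}.
$$
Finally, $n$ is prime to $k$, so the sum of $\zeta^{-n}$ over the roots of order $k$ is $\mu(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DT}]
Proposition \ref{prop:cycle} gives $|\cA|=|\cC|/(bd)$. Substitute Proposition \ref{prop:count} into Proposition \ref{prop:contribution}.
\end{proof}

\section{Proof of Theorem \ref{thm:GW}}

The next formula is a standard consequence of the mirror theorem, cf.~\cite{KP} for $\PP^2$ and \cite{BBvG} for $\PP(1,1,b)$. We include the derivation to account for the twisted sectors.

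\begin{proposition}\label{prop:GW}
For every integer $d\geqslant1$,
$$
\GW_{0,d}(\gamma)=\frac{(-1)^{(a+b+1)d}}{(a+b)d^2}\binom{(a+b)d}{ad}.
$$
\end{proposition}
\begin{proof}
The stack $X$ is the semiprojective toric quotient of $\CC^5$ by $\CC^*$ with weights
$$
(v_0,\dots,v_4)=(1,a,b,-1,-a-b).
$$
Let $u_0,\dots,u_4$ be the equivariant classes of its toric divisors, so that $u_3u_4=[S]$. Write $\langle x\rangle$ for the fractional part of $x$, and $\mathbf 1_{\langle x\rangle}$ for the unit of the corresponding sector. The mirror theorem \cite{CCIT} says that
$$
I(z)=z\,q^{u_0/z}\sum_{D}q^D\prod_{i=0}^4
\frac{\prod_{\langle m\rangle=\langle v_iD\rangle,\ m\leqslant0}(u_i+mz)}
{\prod_{\langle m\rangle=\langle v_iD\rangle,\ m\leqslant v_iD}(u_i+mz)}\;\mathbf 1_{\langle-D\rangle},
\qquad D\in\tfrac1a\ZZ_{\geqslant0}\cup\tfrac1b\ZZ_{\geqslant0},
$$
lies on Givental's cone of $X$ after replacing $z$ by $-z$.

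If $D\notin\ZZ$, every factor left after cancellation has $m\ne0$. The denominator has $\sum_i\lceil v_iD\rceil=2$ more factors than the numerator, so the product is $O(z^{-2})$. If $D=d$ is a positive integer, the product is
$$
(-1)^{(a+b+1)d}\,\frac{(d-1)!\,((a+b)d-1)!}{d!\,(ad)!\,(bd)!}\cdot\frac{u_3u_4}{z^2}+O(z^{-3}).
$$
Hence $I=z+u_0\log q+O(z^{-1})$, and $I$ is the small $J$-function of $X$. The coefficient of $z^{-2}$ just displayed is therefore $\mathrm{ev}_*[\overline M_{0,1}(X,d)]^{\vir}$. Pairing it with $\gamma$ and using $\int_S\gamma=1$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
Inserting Proposition \ref{prop:GW} into \eqref{eq:GV} gives the expression in Theorem \ref{thm:DT}. By Proposition \ref{prop:contribution} we then have $(-1)^{(a+b+1)d}n_{0,d}(\gamma)=|\cA|$.
\end{proof}

\begin{remark}\label{rem:twisted}
Let $p$ be a prime dividing $b$, and let $D=k/b$ with $p\nmid k$. The coefficient of $z^{-2}$ in the $D$-th product above is
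$$
\pm\frac1{D\cdot k!}\prod_{j=1}^{k-1}(aD+j)=\pm\frac{b^{2-k}}{k\cdot k!}\prod_{j=1}^{k-1}(ak+bj).
$$
Up to a factor independent of $k$, this is the invariant of degree $D$ with one twisted marking. Its $p$-adic valuation tends to $-\infty$ as $k$ grows. A formula of the shape \eqref{eq:KP} with integer terms would make it $p$-integral, so no such formula exists for twisted insertions.
\end{remark}

\begin{remark}\label{rem:nonterminal}
For $\OO(-2)^{\oplus2}$ over $\PP(2,1,1)$, the weights are $(2,1,1,-2,-2)$. The products with $D>0$ are again $O(z^{-2})$, and the same calculation gives $n_{0,1}(\gamma)=\GW_{0,1}(\gamma)=\frac12$. So the integrality in Theorem \ref{thm:GW} does not extend to all local weighted projective planes.
\end{remark}

\end{document}
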